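\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\erfc}{erfc}

\title{Unsteady von K\'arm\'an Swirling Flows: Global Existence, Convergence to the Steady Flow, and Almost Periodic Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We study the time dependent Navier--Stokes flows of von K\'arm\'an type above an infinite rotating disk, with or without uniform suction. We prove that the flow started from rest converges exponentially to von K\'arm\'an's steady flow. Global existence and convergence hold for initial states of arbitrary size within the similarity class, among them all bounded, compactly supported profiles that rotate in the same sense as the disk. We also show that the steady flow is the only ancient flow with radial outflow. Finally, if the angular velocity is modulated weakly, slowly or rapidly, there is a unique attracting flow, which is almost periodic when the angular velocity is.

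\section{Introduction}

This paper deals with the long time behavior of the system
\begin{equation}\label{main}
\begin{cases}
f_t-hf_z+f^2-g^2=f_{zz},& z>0,\\
g_t-hg_z+2fg=g_{zz},& z>0,\\
h(t,z)=S+2\int_0^z f(t,y)\,dy,\\
f(t,0)=0,\quad g(t,0)=\Omega(t),
\end{cases}
\end{equation}
where $S\ge0$ is a constant. Each solution of \eqref{main} gives an exact solution of the incompressible Navier--Stokes equations with unit viscosity in a half space. Its velocity in cylindrical coordinates is $(rf,rg,-h)$, and its pressure does not depend on $r$. The wall $z=0$ rotates with angular velocity $\Omega(t)$ and withdraws fluid at speed $S$. The classical case is $S=0$.

For constant $\Omega$, von K\'arm\'an \cite{Ka} proposed in 1921 a steady solution in which the fluid is drawn towards the disk and thrown out radially. It was computed by Cochran \cite{Co}, and with suction by Stuart \cite{St}. Existence for the steady problem was proved by McLeod \cite{Mc} (see also \cite{Ha,Mc2}). Computations later revealed further steady solutions, which contain regions of radial inflow (see \cite{LeKe,ZaDi} and the survey \cite{ZaDi2}).

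The basic dynamical question is whether the fluid actually settles to von K\'arm\'an's flow once the disk is set in motion. The start-up problem goes back to Thiriot \cite{Th} and Nigam \cite{Ni}. Benton \cite{Be} computed several terms of an expansion in powers of $t$, which indicate that the steady flow is approached after a rotation of about two radians. Bodonyi and Ng \cite{BoNg} studied numerically the linear stability of the steady solutions within the similarity class. Sparrow and Gregg \cite{SpGr} treated slowly varying $\Omega$ by formal expansions. To our knowledge, convergence has not been proved, even for the flow started from rest.

There are several obstacles. The system is nonlocal and is not order preserving. For $S=0$ it has no small parameter, since a constant $\Omega$ can be scaled to $1$. Global existence is also in question for general data. Hou and Li \cite{HoLi} proved global regularity for the version of these equations that is periodic in $z$, by a maximum principle for $f_z^2+g_z^2$, but this quantity is not controlled at a wall. Indeed, Bodonyi and Stewartson \cite{BoSt} gave numerical and asymptotic evidence of blow-up when the disk and the fluid rotate in opposite senses.

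Our purpose is to answer the above question. For initial profiles $(f_0,g_0)$ that are bounded and $O(z^{-2})$ at infinity, we obtain the following.

\medskip
\noindent$\bullet$ {\it Suppose that $g_0\ge0$ and that $f_0\ge0$ for large $z$, or that $f_0+\beta g_0\ge0$ for some $\beta\ge0$. Then the solution is global and bounded} (see Theorem \ref{thm1}).

\medskip
\noindent$\bullet$ {\it For constant $\Omega>0$, all these solutions converge uniformly to von K\'arm\'an's flow. The flow started from rest converges exponentially} (see Theorem \ref{thm2}).

\medskip
\noindent$\bullet$ {\it If $\Omega$ is weakly close to a constant on each unit time interval, then they approach a single entire solution, which inherits periodicity or almost periodicity from $\Omega$} (see Theorem \ref{thm3}).

\medskip
The proofs use no numerical information and have three ingredients. First, a moving family of half planes in the $(f,g)$ plane shows that radial inflow dies out. Fixed invariant half planes were used by Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY} for the complex heat equation with a quadratic source. Second, we use the classical energy method \cite{Se}, giving the radial component twice the weight of the azimuthal one. The nonlinear terms then have a good sign, and what remains is a quadratic form. Third, we prove a scale invariant inequality for the steady flow which makes this form positive. The passage from a decreasing distance between entire solutions to uniqueness, attraction and almost periodicity follows a known scheme; see \cite{Fi}, and \cite[Section 5]{LLS} for a half line problem with a nonlocal drift.

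Section 2 contains the definitions and the main theorems, and Section 3 collects standard parabolic facts. In Section 4 we establish the estimates for unsteady flows and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 5 and 6. Section 7 comments on the hypotheses.

\section{Definitions, Assumptions, and Main Results}

\subsection{Definitions and assumptions}

The constant $S\ge0$ is fixed, and the following is assumed throughout.

\medskip
\noindent{\bf (H)} {\it $\Omega$ is Lipschitz continuous on $\R$, and $K^{-1}\le\Omega\le K$ for some $K\ge1$.}
\medskip

We put $q=f+ig$ and $L=\partial_t-h\partial_z-\partial_z^2$, so that the differential equations in \eqref{main} read $Lq=-q^2$. A second solution is written $Q=F+iG$, with $H=S+2\int_0^zF$. The norm of $L^p(0,\infty)$ is $\|\cdot\|_p$, and $w^\pm=\max\{\pm w,0\}$.

\begin{definition}
A \emph{solution} on an open interval $I$ is a continuous function $q$ on $I\times[0,\infty)$ that is bounded on $J\times[0,\infty)$ for each compact $J\subset I$, is of class $C^{1,2}$ for $z>0$, and satisfies \eqref{main}. It is \emph{ancient} if $I$ is unbounded below, and \emph{entire} if $I=\R$. It is an \emph{outflow solution} if $f\ge0$.
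\end{definition}

Let $X$ be the space of complex functions on $(0,\infty)$ with $\|q\|_X=\|(1+z)^2q\|_\infty<\infty$. A solution on $(0,T)$ has \emph{initial state} $q_0=f_0+ig_0\in X$ if it is bounded in $X$ on $(0,T']$ for each $T'<T$ and $\|q(t)-q_0\|_2\to0$ as $t\to0$. No compatibility with the boundary condition is required, so $q_0=0$ describes the impulsive start from rest. We consider two classes of initial states.

\medskip
\noindent{\bf (I1)} {\it $g_0\ge0$ on $(0,\infty)$, and $f_0\ge0$ on $(R,\infty)$ for some $R>0$.}

\smallskip
\noindent{\bf (I2)} {\it $f_0+\beta g_0\ge0$ on $(0,\infty)$ for some constant $\beta\ge0$.}
\medskip

The \emph{hull} $\mathcal H(\Omega)$ is the closure of the set of translates of $\Omega$ under locally uniform convergence. It is compact, and its elements satisfy (H). We measure the modulation of $\Omega$ by
\[
[\Omega]=\sup_{t\in\R,\ 0\le s\le1}\Big|\int_t^{t+s}\Omega-s\int_t^{t+1}\Omega\Big|.
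\]
Thus $[\Omega]\le\varepsilon$ in each of the following cases: $\sup\Omega-\inf\Omega\le\varepsilon$; $|\Omega'|\le\varepsilon$; $\Omega$ is periodic with period at most $\varepsilon/(2K)$.

A continuous function $u$ from $\R$ to a Banach space is \emph{almost periodic} if, for each $\eta>0$, the set of $s$ with $\sup_t\|u(t+s)-u(t)\|\le\eta$ is relatively dense in $\R$.

\subsection{Main results}

\begin{theorem}[Global existence]\label{thm1}
Let $q_0\in X$ satisfy (I1) or (I2). Then there is a unique solution on $(0,\infty)$ with initial state $q_0$. It is bounded, and $\|f^-(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Convergence to von K\'arm\'an's flow]\label{thm2}
Let $\Omega$ be a positive constant. There is a steady outflow solution $Q$, decaying exponentially in $z$, with the following properties.
\begin{itemize}
\item[(1)] Every ancient solution that satisfies $f+\beta g\ge0$ for some constant $\beta\ge0$ coincides with $Q$.
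\item[(2)] If $q_0\in X$ satisfies (I1) or (I2), then $\|(q-Q)(t)\|_\infty\to0$ as $t\to\infty$. The convergence is uniform over all $q_0\in X$ that satisfy (I2) with the same $\beta$.
\item[(3)] If $f_0\ge0$ and $e^{\sigma_0z}q_0$ is bounded for some $\sigma_0>0$, in particular if $q_0=0$, then there are $C,\gamma>0$ such that
\[
\|(q-Q)(t)\|_\infty+\|(h-H)(t)\|_\infty\le Ce^{-\gamma t}\quad\text{for } t>0.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Modulated rotation]\label{thm3}
There is $\varepsilon=\varepsilon(K,S)>0$ such that, if $[\Omega]\le\varepsilon$, then \eqref{main} has a unique entire outflow solution $Q(t,z)$. It decays exponentially in $z$, uniformly in $t$, and has properties (1)--(3) of Theorem \ref{thm2}. If $\Omega$ is $T$-periodic or almost periodic, then so is $t\mapsto Q(t)\in L^\infty(0,\infty)$.
\end{theorem}

\section{Preliminary}

We use the interior and boundary H\"older, $L^p$ and Schauder estimates for linear parabolic equations in \cite[Chapters III and IV]{LSU}. Since $\Omega$ is Lipschitz, they show that every solution belongs to $W^{2,1}_{p,\mathrm{loc}}$ up to the wall, for all $p<\infty$. Suppose that $|q|\le C(1+z)^{-2}$, or $|q|\le Ce^{-\sigma z}$, on some time interval. Then $h$ is bounded there. Away from the initial time, $q_z$ and the $L^p$ norms of $q_t$ and $q_{zz}$ on squares of fixed size therefore decay at the same rate as the bound on $q$. This justifies the integrations by parts below.

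\begin{lemma}\label{local}
For each $q_0\in X$ there is a unique solution with initial state $q_0$ on a maximal interval $(0,T_*)$. If $T_*<\infty$, then $\|q(t)\|_X$ is unbounded as $t\to T_*$.
\end{lemma}

\begin{proof}
Let $e^{t\Delta}$ be the Dirichlet heat semigroup on $(0,\infty)$, and let $q^0$ solve the heat equation with initial value $q_0$ and boundary value $i\Omega$. The problem is equivalent to
\[
q(t)=q^0(t)+\int_0^te^{(t-s)\Delta}\big[(hq)_z-2fq-q^2\big](s)\,ds.
\]
The explicit kernel gives $\|e^{t\Delta}w\|_X+t^{1/2}\|e^{t\Delta}w_z\|_X\le C\|w\|_X$ for $0<t\le1$. Moreover, $q\mapsto h$ is a bounded affine map from $X$ to $L^\infty$. The contraction principle yields a unique solution for a time depending only on $\|q_0\|_X$, $K$ and $S$. Its regularity follows from the parabolic estimates.
\end{proof}

\begin{lemma}\label{comp}
Let $L$ be the operator associated with a solution $q$. Let $w$ be a real function such that $w\le0$ at $z=0$, and such that $w$ is $C^{1,2}$ with $Lw\le Mw$ on $\{w>0\}$, for a constant $M$. Then $w\le0$ in each of the following cases.
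\begin{itemize}
\item[(1)] $q$ is defined on $[t_0,t_1]$, $w$ is continuous and bounded above on $[t_0,t_1]\times[0,\infty)$, and $w(t_0)\le0$.
\item[(2)] $q$ is as in Lemma \ref{local} and $0<t\le t_1<T_*$. The function $w$ differs from $|q|$, or from a linear combination of $f$ and $g$, by a smooth function whose derivatives are bounded away from $t=0$. In addition, $w^+$ is bounded in $X$ and $\|w^+(t)\|_2\to0$ as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $|h|\le C(1+z)$, so $v=e^{\Lambda t}(1+z^2)$ satisfies $Lv>Mv$ for large $\Lambda$. Hence, for each $\eta>0$, there is no first time at which $w-\eta v$ reaches $0$. Let $\eta\to0$.

(2) Multiplying by $w^+$ and using $h_z=2f$, we get $\frac12\frac d{dt}\|w^+\|_2^2\le\int(M-f)(w^+)^2$. Gronwall's inequality applies.
\end{proof}

\begin{lemma}\label{compact}
Let $\tau_n\to\infty$, and let $q_n$ be solutions that are defined and uniformly bounded on $[-\tau_n,0]\times[0,\infty)$. Suppose that their boundary data $\Omega_n$ satisfy (H) with the same $K$ and converge weak-$*$ in $L^\infty(\R)$ to a Lipschitz function $\Omega$. Then a subsequence converges locally uniformly on $(-\infty,0]\times(0,\infty)$ to an ancient solution with boundary datum $\Omega$. If $\Omega_n\to\Omega$ locally uniformly, then the convergence is locally uniform on $(-\infty,0]\times[0,\infty)$.
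\end{lemma}

\begin{proof}
The function
\[
v_n(t,z)=\int_0^\infty\Omega_n(t-s)\frac{z\,e^{-z^2/4s}}{2\sqrt{\pi s^3}}\,ds
\]
is a bounded solution of the heat equation with boundary value $\Omega_n$. It converges to the corresponding function for $\Omega$, in each of the two senses stated. The difference $q_n-iv_n$ vanishes at the wall and solves the heat equation with right side $(h_nq_n)_z-2f_nq_n-q_n^2$. Here $q_n$ and $h_nq_n$ are locally bounded, uniformly in $n$. So $q_n-iv_n$, and with it $f_n$ and $h_n$, is locally H\"older continuous up to the wall, uniformly in $n$. The Arzel\`a--Ascoli theorem and the interior Schauder estimates finish the proof.
\end{proof}

\section{Basic Properties of Unsteady Flows and Proof of Theorem \ref{thm1}}

\subsection{A priori bounds}

For every constant $\beta$, the equations $Lf=g^2-f^2$ and $Lg=-2fg$ give
\begin{equation}\label{Lm}
L(f+\beta g)=(1+\beta^2)g^2-(f+\beta g)^2.
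\end{equation}
From $Lq=-q^2$ we also obtain
\begin{equation}\label{Lq}
L|q|\le-f|q|\quad\text{where } q\ne0.
\end{equation}

\begin{lemma}\label{planes}
Let $q$ be a solution defined on $[t_0,t_0+\tau]$, with $f+\beta g\ge-\eta$ at time $t_0$. Assume either that $\eta=0$ and $\beta\ge0$, or that $\beta\ge1$ and $0<4\eta\tau\le1$. Then $f(t_0+\tau)\ge-\beta/\tau$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. If $\beta=0$, the claim follows from $Lf\ge-f^2$ and Lemma \ref{comp}. Otherwise write $\beta=\sinh\varphi_0$ and define
\[
T=\frac{\tau}{1-e^{-\varphi_0}},\qquad \varphi(t)=\varphi_0+\log\Big(1-\frac tT\Big),\qquad k(t)=\frac1{2(T-t)}.
\]
Then $\varphi\ge0$ on $[0,\tau]$, $\varphi(\tau)=0$, $\varphi'=-2k$ and $k'=2k^2$. If $\beta\ge1$, then $T\le2\tau$. So $k(0)\ge\eta$ in both cases.

Let $m=f+g\sinh\varphi$. By \eqref{Lm},
\[
L(m+k)=g^2\cosh^2\varphi-m^2-2kg\cosh\varphi+2k^2\ge k^2-m^2=(k-m)(m+k).
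\]
The function $m+k$ is nonnegative at $t=0$ and at the wall. By Lemma \ref{comp} it is nonnegative on $[0,\tau]$. Therefore
\[
f(\tau)\ge-k(\tau)=-\frac{e^{\varphi_0}-1}{2\tau}\ge-\frac\beta\tau.\qedhere
\]
\end{proof}

A lower bound for $f$ controls the whole solution, through a barrier of Keller--Osserman type.

\begin{lemma}\label{bound}
There is $C_0=C_0(K)$ with the following property. If $q$ is a solution defined on $[t_1-\tau,t_1]$ and $f\ge-1/\tau$ there, then
\[
|q(t_1,z)|\le C_0\big(\tau^{-1}+(1+z)^{-2}\big).
\]
In particular, every ancient outflow solution satisfies $|q|\le C_0(1+z)^{-2}$.
\end{lemma}

\begin{proof}
Let the time interval be $[0,\tau]$ and put $\rho=t^{-1}+(1+z)^{-2}$. Then $f\ge-\rho$ and $h\ge-2z/t$, so
\[
L\rho=-t^{-2}+2h(1+z)^{-3}-6(1+z)^{-4}\ge-6\rho^2.
\]
Let $B\ge30$. Suppose that $w$ is bounded, that $w\le B$ at the wall, and that $Lw\le-w^2/5$ where $w>B\rho$. Then $L(w-B\rho)\le0$ on that set, and Lemma \ref{comp} gives $w\le B\rho$.

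Put $A=\max\{50,2K\}$ and first take $w=\pm2g-f$. Where $w>A\rho$, we have $2|g|\ge w-\rho\ge\frac{49}{50}w$. By \eqref{Lm}, $Lw=w^2-5g^2\le-w^2/5$ there. It follows that
\[
2|g|\le f+A\rho.
\]
Next take $w=f$. Where $f>2A\rho$, the last inequality gives $|g|\le\frac34f$, and so $Lf\le-f^2/5$. Hence $f\le2A\rho$ and $|g|\le\frac32A\rho$. The lemma holds with $C_0=4A$.
\end{proof}

\begin{lemma}\label{tail}
If $q$ is an ancient outflow solution and $h(t,1)\ge\sigma>0$ for all $t$, then $|q|\le C_0e^{-\sigma(z-1)}$.
\end{lemma}

\begin{proof}
For $z\le1$ this follows from Lemma \ref{bound}. For $z\ge1$ we have $h\ge\sigma$, and hence $Le^{-\sigma z}\ge0$. Let $\eta>0$ and $w=|q|-C_0e^{-\sigma(z-1)}-\eta$. By \eqref{Lq}, $Lw\le0$ where $w>0$. By Lemma \ref{bound}, $w\le0$ for $z\le1$ and for $z\ge R$, with $R>1$ independent of $t$.

Put $\mu=\pi/(4R)$. Since $h\ge0$, the function $2C_0e^{-\mu^2(t-t_0)}\cos\mu z$ is a supersolution on $[1,R]$. It dominates $w$ at time $t_0$, and so at all later times. Let $t_0\to-\infty$ and then $\eta\to0$.
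\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $q$ be the maximal solution of Lemma \ref{local}, and fix $t_0\in(0,T_*)$.

\textbf{Step 1.} We show that for each $\delta>0$ there is $\beta_\delta$ such that
\begin{equation}\label{lower}
f(t_0+\tau)\ge-\max\{\beta_\delta/\tau,\ \delta\}\quad\text{for } 0<\tau<T_*-t_0.
\end{equation}

Under (I2), \eqref{Lm} and Lemma \ref{comp}(2) show that $f+\beta g\ge0$ for all times. Lemma \ref{planes}, with the starting time tending to $0$, then gives
\begin{equation}\label{lower2}
f(t)\ge-\beta/t,
\end{equation}
which implies \eqref{lower}.

Under (I1), let $M$ bound $|q|$ and $|h|$ for $0<t\le t_0$. Define
\[
u=K^{-1}e^{-2Mt}\erfc\frac{z+Mt}{2\sqrt t},\qquad v=Me^{Mt}\erfc\frac{z-R-Mt}{2\sqrt t}.
\]
Both functions decrease in $z$, so $Lu\le-2Mu$ and $Lv\ge Mv$. Consequently $L(u-g)\le-2f(u-g)$, and $L(-f-v)\le M(-f-v)$ where $f<0$. Lemma \ref{comp}(2) yields $g\ge u$ and $f^-\le v$. Thus, at time $t_0$, $g$ is positive on $[0,\infty)$ and $(f^-)^2/g\to0$ as $z\to\infty$.

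Choose $R_\delta$ such that $(f^-)^2\le\delta g$ at time $t_0$ for $z\ge R_\delta$. For these $z$ and all $\beta>0$,
\[
f+\beta g\ge\beta g-\sqrt{\delta g}\ge-\frac{\delta}{4\beta}.
\]
There is $\beta_\delta\ge1$ such that $f+\beta g\ge0$ on $[0,R_\delta]$ at time $t_0$ whenever $\beta\ge\beta_\delta$. Now \eqref{lower} follows from Lemma \ref{planes} with $\beta=\max\{\beta_\delta,\delta\tau\}$ and $\eta=\delta/(4\beta)$.

\textbf{Step 2.} By \eqref{lower}, $f$ is bounded below on $(0,T_*)$. Lemma \ref{bound}, applied on time intervals of a fixed small length, shows that $|q|\le M_1$ on $(0,T_*)$ for some $M_1$. Then $h\ge-2M_1z$, and $v_1=Be^{(5M_1+6)t}(1+z)^{-2}$ satisfies $Lv_1\ge M_1v_1$. For large $B$, \eqref{Lq} and Lemma \ref{comp}(2) give $|q|\le v_1$. Hence $T_*=\infty$ by Lemma \ref{local}. Since $\delta$ in \eqref{lower} is arbitrary, $\|f^-(t)\|_\infty\to0$.
\end{proof}

\subsection{The difference of two flows}

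Let $p=a+ib\in H_0^1(0,\infty)$ and $\psi(z)=\int_0^za=\int_0^z(z-y)a_z(y)\,dy$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{taylor}
|p(z)|^2\le z\|p_z\|_2^2,\qquad \psi(z)^2\le\tfrac13z^3\|a_z\|_2^2.
\end{equation}
For $Q=F+iG\in X$ we introduce the quadratic form
\[
\B_Q[p]=\int_0^\infty\Big(2a_z^2+b_z^2+2G\psi b_z+4F(a^2+\psi a_z)\Big)dz.
\]
An entire outflow solution $Q$ is called \emph{coercive} if there is $c>0$ such that $\B_{Q(t)}[p]\ge c\|p_z\|_2^2$ for all $t$ and $p$.

\begin{lemma}\label{energy}
Let $q$ and $Q$ be outflow solutions with the same $\Omega$, both locally bounded in time with values in $X$. Let $p=q-Q=a+ib$ and $E=\int_0^\infty(a^2+\frac12b^2)$. Then $E'\le-\B_Q[p]$ for almost every $t$.
\end{lemma}

\begin{proof}
Since $h-H=2\psi$, we have
\begin{align*}
a_t-ha_z-2\psi F_z+(f+F)a-(b+2G)b&=a_{zz},\\
b_t-hb_z-2\psi G_z+2fb+2Ga&=b_{zz}.
\end{align*}
Multiply the first equation by $2a$ and the second by $b$, add, and integrate. Using $h_z=2f$, we find
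\[
-E'=\int\Big(2a_z^2+b_z^2+(4f+2F)a^2+(3f-2a)b^2-4F_z\psi a-2(G\psi)_zb\Big).
\]
Now $3f-2a=f+2F$. Integrating the last two terms by parts, we arrive at
\[
-E'=\B_Q[p]+\int\Big((4f+2F)a^2+(f+2F)b^2\Big).
\]
The last integral is nonnegative.
\end{proof}

\begin{proposition}\label{attract}
Suppose that, for each boundary datum in $\mathcal H(\Omega)$, there is a coercive entire outflow solution. Let $Q$ be such a solution for $\Omega$, and suppose that $\inf_tH(t,1)>0$. Then $Q$ decays exponentially in $z$, uniformly in $t$, and has properties (1)--(3) of Theorem \ref{thm2}. If $\Omega$ is $T$-periodic or almost periodic, then so is $Q$.
\end{proposition}

\begin{proof}
The decay of $Q$ is given by Lemma \ref{tail}. The remaining claims are proved in three steps.

\textbf{Step 1.} Let $q$ be an ancient solution with $f+\beta g\ge0$. Letting $\tau\to\infty$ in Lemma \ref{planes}, we see that $q$ is an outflow solution. By Lemma \ref{bound}, $p=q-Q$ satisfies $|p|\le2C_0(1+z)^{-2}$, so $E$ is bounded. Since $E'\le-c\|p_z\|_2^2$, there are $t_n\to-\infty$ with $\|p_z(t_n)\|_2\to0$. By \eqref{taylor} and dominated convergence, $E(t_n)\to0$. As $E$ is nonnegative and nonincreasing, $E\equiv0$.

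This proves (1), for every boundary datum in $\mathcal H(\Omega)$. It also shows that $Q$ is $T$-periodic if $\Omega$ is.

\textbf{Step 2.} We claim that for each $\eta>0$ there is $\tau>0$ with the following property. For $j=1,2$, let $q_j$ be a solution defined on $[t_j-\tau,t_j]$, with $f_j\ge-1/\tau$ there. If
\[
\sup_s|\Omega(t_1+s)-\Omega(t_2+s)|\le1/\tau,
\]
then $\|q_1(t_1)-q_2(t_2)\|_\infty\le\eta$.

Suppose that this fails along a sequence $\tau=\tau_n\to\infty$. Translate both solutions so that their final time is $0$. Along a subsequence, the two boundary data converge to the same element of $\mathcal H(\Omega)$. By Lemma \ref{bound}, both solutions are bounded by $C_0(2/\tau_n+(1+z)^{-2})$ on $[-\tau_n/2,0]$. By Lemma \ref{compact}, subsequences converge to ancient outflow solutions, and the bound just stated makes the convergence at time $0$ uniform in $z$. The two limits coincide by Step 1. This is a contradiction.

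Take $t_1=t_2=t$, $q_1=q$ and $q_2=Q$. The claim and Theorem \ref{thm1} give the convergence in (2). Under (I2), \eqref{lower2} shows that the claim applies as soon as $t>(1+\beta)\tau$, which gives the uniformity. Taking $q_1=q_2=Q$ instead, we see that $Q$ is almost periodic if $\Omega$ is.

\textbf{Step 3.} Let $q_0$ be as in (3). Then $q$ is an outflow solution by \eqref{lower2}. Put $3\sigma=\inf_tH(t,1)$ and $\alpha=\min\{\sigma,\sigma_0\}$. Lemma \ref{tail} and the parabolic estimates give $|Q|+|Q_z|\le Ce^{-3\sigma z}$. From $h\ge0$, \eqref{Lq} and Lemma \ref{comp}(2) we get $|q|\le Ce^{\alpha^2t-\alpha z}$. Thus, for $p=q-Q$, the quantity $E_\alpha=\frac12\int e^{\alpha z}|p|^2$ is finite.

The equation for $p$ is
\[
p_t-hp_z+(q+Q)p-2\psi Q_z=p_{zz}.
\]
Multiply it by $e^{\alpha z}\bar p$, integrate, and take real parts. Since $f,F\ge0$,
\[
E_\alpha'\le\frac\alpha2\int(\alpha-h)e^{\alpha z}|p|^2+2\int e^{\alpha z}|\psi||Q_z||p|.
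\]
By Step 2, $h(t,z)\ge h(t,1)\ge2\alpha$ for $z\ge1$ and large $t$. We estimate the contribution of $0<z<1$, and the last integral, by \eqref{taylor}. For large $t$ this gives
\[
E_\alpha'\le-\alpha^2E_\alpha+C_1\|p_z\|_2^2.
\]
By Lemma \ref{energy}, $\mathcal E=E_\alpha+C_1E/c$ satisfies $\mathcal E'\le-\alpha^2E_\alpha$. As $E\le2E_\alpha$, it follows that $\mathcal E$ decays exponentially.

Consequently $\|h-H\|_\infty\le2\|p\|_1\le CE_\alpha^{1/2}$ decays exponentially. In particular $h$ is bounded, so the parabolic estimates bound $\|p_z\|_\infty$ for $t\ge1$. The inequality $\|p\|_\infty^2\le2\|p\|_1\|p_z\|_\infty$ completes the proof of (3).
\end{proof}

\section{The Steady Flow and Proof of Theorem \ref{thm2}}

In this section we show that the steady flow is coercive. We begin with $\Omega=1$, for which the steady problem is
\begin{equation}\label{steady}
\begin{cases}
F''+HF'=F^2-G^2,\quad G''+HG'=2FG,\quad H'=2F,\\
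F(0)=0,\quad G(0)=1,\quad H(0)=S.
\end{cases}
\end{equation}
Existence is due to McLeod \cite{Mc}. We include a short proof that supplies the sign properties we need. Put $W(z)=\exp\int_0^zH$.

\begin{lemma}\label{exist}
Problem \eqref{steady} has a solution with $F\ge0$, $G>0$, $G'<0$ and $G''\ge0$. It satisfies $0<H(1)\le H(\infty)<\infty$, and $Q$, $Q'$, $Q''$ are $O(e^{-\kappa z})$ for every $\kappa<H(\infty)$.
\end{lemma}

\begin{proof}
Let $l>0$. Given $F\in C([0,l])$ with $0\le F\le1$, put $H=S+2\int_0^zF$ and solve the linear problems
\begin{align*}
G''+HG'-2FG&=0,& G(0)&=1,\quad G(l)=0,\\
\tilde F''+H\tilde F'-(1+F)\tilde F&=-G^2-F,& \tilde F(0)&=0,\quad \tilde F(l)=0.
\end{align*}
The maximum principle gives $0\le G\le1$ and $0\le\tilde F\le1$. The map $F\mapsto\tilde F$ is continuous and compact, so it has a fixed point by Schauder's theorem. Letting $l\to\infty$ along a subsequence, we obtain a solution of \eqref{steady} on $[0,\infty)$ with $0\le F,G\le1$.

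By Lemma \ref{bound}, $|Q|\le C_0(1+z)^{-2}$, so $H(\infty)<\infty$. The first equation shows that $F$ does not vanish identically near $0$, so $H(1)>0$. A zero of $G$ would be a double zero, so $G>0$. Since $(WG')'=2WFG\ge0$ and $G$ tends to $0$, we must have $G'<0$. Then $G''=2FG-HG'\ge0$.

Finally, \eqref{Lq} gives $(W|Q|')'\ge0$. Hence $|Q(z)|\le|G'(0)|\int_z^\infty W^{-1}$, which is the stated decay of $Q$. The decay of its derivatives follows from the equation by interpolation.
\end{proof}

For this solution we define
\[
\lambda=-G'/G>0,\qquad \nu=S/\lambda.
\]

\begin{lemma}\label{rate}
The function $\lambda$ is increasing, $\lambda>H$, and
\begin{equation}\label{key}
(1-\nu)\lambda^4\ge\frac14-\frac{G^2}6.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=F/G$. The equations give
\begin{equation}\label{riccati}
\lambda^2=\lambda'+H\lambda+2sG,
\end{equation}
as well as
\[
(WG^2s')'=-WG(F^2+G^2),\qquad (WG^2\lambda')'=-2WG^3s'.
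\]
By Lemma \ref{exist}, $WG^2s'=W(GF'-FG')$ and $WG^2\lambda'=W(G'^2-GG'')$ tend to $0$ at infinity. We integrate from $z$ to $\infty$, using that $W$ is nondecreasing and $|G'|$ is nonincreasing. This gives first
\[
s'\ge\frac1{G^2}\int_z^\infty G^3\ge\frac1{G^2|G'|}\int_z^\infty G^3|G'|=\frac{G^2}{4|G'|}=\frac G{4\lambda},
\]
and then
\[
\lambda'\ge\frac2{G^2}\int_z^\infty\frac{G^5}{4|G'|}\ge\frac1{2G^2G'^2}\int_z^\infty G^5|G'|=\frac{G^2}{12\lambda^2}.
\]
So $\lambda$ is increasing, and $\lambda>H$ by \eqref{riccati}.

We now integrate from $0$ to $z$, using $G=|G'|/\lambda$ and the monotonicity of $\lambda$:
\[
s\ge\int_0^z\frac{|G'|}{4\lambda^2}\ge\frac{1-G}{4\lambda^2},\qquad
H-S=2\int_0^zsG\ge\int_0^z\frac{(1-G)|G'|}{2\lambda^3}\ge\frac{(1-G)^2}{4\lambda^3}.
\]
Inserting the bounds for $\lambda'$, $H$ and $s$ into \eqref{riccati}, we conclude that
\[
\lambda^4-S\lambda^3\ge\frac{G^2}{12}+\frac{(1-G)^2}4+\frac{G(1-G)}2=\frac14-\frac{G^2}6.\qedhere
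\]
\end{proof}

\begin{lemma}\label{second}
We have $F''\ge-(1+\nu)G^2$.
\end{lemma}

\begin{proof}
Let $D=F^2-(H-S)F'$. Then
\[
D(0)=0,\qquad D'=-(H-S)F'',\qquad F''=D-SF'-G^2.
\]
Wherever $D<0$ we have $F'>0$, hence $F''<0$, and hence $D'\ge0$. Therefore $D\ge0$, and $F''\ge-G^2-SF'$.

It remains to show that $F'\le G^2/\lambda$. Suppose that $F'(z)>0$. Since $F$ is nonnegative and tends to $0$, $F'$ has a zero to the right of $z$. Also $(WF')'\ge-WG^2$, and $WG$ is decreasing because $\lambda>H$. It follows that
\[
F'(z)\le\frac1{W(z)}\int_z^\infty WG^2\le G(z)\int_z^\infty G\le\frac{G(z)^2}{\lambda(z)}.\qedhere
\]
\end{proof}

Let $\theta=\frac34e^{1/4}$. Since $e^{-1/4}>\frac34$, we have $\theta<1$.

\begin{lemma}\label{moment}
We have $\displaystyle\int_0^\infty(3+2\nu)G^2z^3\,dz\le6\theta$.
\end{lemma}

\begin{proof}
Define
\[
\zeta(x)=\frac1{\sqrt2}\int_x^1\Big(1-\frac{2v}3\Big)^{-1/4}\frac{dv}v\quad(0<x\le1),\qquad Z(z)=\zeta\big(G(z)^2\big).
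\]
The power series of $(1-2v/3)^{-1/4}$ has positive coefficients and begins with $1+v/6$. Its value at $v=1$ is $3^{1/4}<4/3$. Hence it is at most $1+v/6+v^2/6$ on $[0,1]$, and
\[
\zeta(e^{-y})\le\frac1{\sqrt2}\Big(y+\frac14\Big)\quad\text{for } y\ge0.
\]

By \eqref{key},
\[
Z'=\lambda\Big(\frac14-\frac{G^2}6\Big)^{-1/4}\ge(1-\nu)^{-1/4}.
\]
Since $Z(0)=0$ and $\nu$ is nonincreasing, this gives $Z(z)\ge(1-\nu(z))^{-1/4}z$. Thus $z^3\le(1-\nu)Z^3Z'$. Because $(3+2\nu)(1-\nu)\le3$, an integration by parts yields
\[
\int_0^\infty(3+2\nu)G^2z^3\le3\int_0^\infty G^2Z^3Z'=\frac34\int_0^1\zeta(x)^4dx
\le\frac3{16}\int_0^\infty\Big(y+\frac14\Big)^4e^{-y}dy.
\]
The last integral is at most $24e^{1/4}$, so the right side is at most $\frac92e^{1/4}=6\theta$.
\end{proof}

\begin{proposition}\label{coercive}
For every constant $\Omega=\omega>0$ there is a steady outflow solution $Q_\omega$ such that $H_\omega(1)>0$ and
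\[
\B_{Q_\omega}[p]\ge(1-\sqrt\theta)\|p_z\|_2^2\quad\text{for all } p\in H_0^1(0,\infty).
\]
\end{proposition}

\begin{proof}
Let first $\omega=1$, and take the solution of Lemma \ref{exist}. By Lemma \ref{second},
\[
4\int F(a^2+\psi a_z)=2\int F(\psi^2)_{zz}=2\int F''\psi^2\ge-2\int(1+\nu)G^2\psi^2.
\]
Moreover, $2|G\psi b_z|\le\theta^{1/2}b_z^2+\theta^{-1/2}G^2\psi^2$. Since $\theta<1$, we obtain
\[
\B_Q[p]\ge2\|a_z\|_2^2+(1-\sqrt\theta)\|b_z\|_2^2-\theta^{-1/2}\int(3+2\nu)G^2\psi^2.
\]
By \eqref{taylor} and Lemma \ref{moment}, the last integral is at most $2\theta\|a_z\|_2^2$. Hence
\[
\B_Q[p]\ge(1-\sqrt\theta)\big(2\|a_z\|_2^2+\|b_z\|_2^2\big).
\]

For general $\omega$, let $Q$ be the solution of Lemma \ref{exist} with $S$ replaced by $S/\sqrt\omega$, and put $Q_\omega(z)=\omega Q(\sqrt\omega z)$. If $p_\omega(z)=p(\sqrt\omega z)$, then $\B_{Q_\omega}[p_\omega]=\sqrt\omega\,\B_Q[p]$ and $\|\partial_zp_\omega\|_2^2=\sqrt\omega\,\|p_z\|_2^2$. So the inequality carries over. Finally, $H_\omega(1)>0$ because $F$ does not vanish identically near $0$.
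\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The hull of a constant $\omega$ consists of $\omega$ alone. By Proposition \ref{coercive}, Proposition \ref{attract} applies with $Q=Q_\omega$.
\end{proof}

\section{Modulated Rotation and Proof of Theorem \ref{thm3}}

In this section we use Theorem \ref{thm2}(1) to transfer coercivity from the steady flows to time dependent ones. The number $K$ is fixed, while the Lipschitz constant of $\Omega$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1.} Every $\Omega$ satisfying (H) has an entire outflow solution. Indeed, the solution started from rest at time $-n$ is a global outflow solution, by Theorem \ref{thm1} and \eqref{lower2}. By Lemma \ref{bound}, it is bounded by $2C_0$ for $t>1-n$. Lemma \ref{compact} and a diagonal argument give a limit as $n\to\infty$ along a subsequence.

\textbf{Step 2.} Let $[\Omega_n]\to0$, let $Q_n$ be entire outflow solutions for $\Omega_n$, and let $t_n\in\R$. We show that, along a subsequence,
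\begin{equation}\label{limit}
Q_n(t_n,z)\to Q_\omega(z)\quad\text{for all } z>0,
\end{equation}
with some $\omega\in[K^{-1},K]$.

We may assume that $t_n=0$ and that $\Omega_n$ converges weak-$*$ in $L^\infty(\R)$. The primitive of the limit is affine on every unit interval, so the limit is a constant $\omega\in[K^{-1},K]$. By Lemmas \ref{bound} and \ref{compact}, a subsequence of $Q_n$ converges to an ancient outflow solution with boundary datum $\omega$. This solution is $Q_\omega$, by Theorem \ref{thm2}(1).

\textbf{Step 3.} There are $\varepsilon_1,\sigma>0$ such that every entire outflow solution with $[\Omega]\le\varepsilon_1$ satisfies $H(t,1)\ge\sigma$ for all $t$. Otherwise there would be sequences as in Step 2 with $H_n(t_n,1)\to0$. But \eqref{limit} and bounded convergence give $H_n(t_n,1)\to H_\omega(1)>0$. By Lemma \ref{tail}, all these solutions satisfy
\begin{equation}\label{uniform}
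|Q(t,z)|\le C_0e^{-\sigma(z-1)}.
\end{equation}

\textbf{Step 4.} There is $\varepsilon\in(0,\varepsilon_1]$ such that every entire outflow solution with $[\Omega]\le\varepsilon$ is coercive with $c=\frac12(1-\sqrt\theta)$. Otherwise there would be sequences as in Step 2 for which this inequality fails at time $t_n$. Let $d_n=Q_n(t_n)-Q_\omega$. By \eqref{taylor} and the Cauchy--Schwarz inequality,
\[
\big|\B_{Q_n(t_n)}[p]-\B_{Q_\omega}[p]\big|\le C\big(\|zd_n\|_1+\|z^{3/2}d_n\|_2\big)\|p_z\|_2^2.
\]
Both norms of $d_n$ tend to $0$, by \eqref{limit}, \eqref{uniform} and dominated convergence. This contradicts Proposition \ref{coercive}.

Now let $[\Omega]\le\varepsilon$. Every element of $\mathcal H(\Omega)$ satisfies the same inequality. Steps 1, 3 and 4 verify the hypotheses of Proposition \ref{attract}, and the theorem follows.
\end{proof}

\section{Remarks}

The theorems concern flows of the similarity form $(rf,rg,-h)$. They are consistent with the three dimensional instabilities of the rotating disk layer at large radius \cite{GSW,Li}, which do not have this form.

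The condition on $f_0$ at infinity in (I1) is used only to obtain $(f^-)^2/g\to0$ as $z\to\infty$ at one positive time. This ratio is natural. A solution of $q'=-q^2$ with $f_0<0<g_0$ reaches the modulus $|q_0|^2/g_0$ before it decays, so a weak inflow carrying very little swirl can produce a large excursion at a late time.

The number $\varepsilon$ in Theorem \ref{thm3} comes from a compactness argument and is not explicit. We do not know whether the entire outflow solution is unique for every $\Omega$ satisfying (H). Nor do we treat a fluid that rotates at infinity. In that case the radial velocity changes sign, and Lemma \ref{energy} does not apply.

\end{document}
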